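\documentclass[12pt,reqno]{amsart}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{\C{\mathbb P}}
\newcommand{\T}{{\mathbf T}^m}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\pcal}{\mathcal{P}}
\newcommand{\rcal}{\mathcal{R}}
\newcommand{\ak}{\tfrac{\alpha}{k}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}
\newenvironment{defin}{\medskip\noindent{\it Definition:\/} }{\medskip}

\title[Convergence of toric Bergman geodesics]
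{A short proof of the convergence of Bergman geodesics on toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Song and Zelditch proved that the Monge-Amp\`ere geodesic between two
toric K\"ahler metrics is the $C^2$ limit of the corresponding Bergman
geodesics, with error $O(k^{-1/3+\epsilon})$. Their proof uses the
off-diagonal Szeg\"o kernel and a multi-scale analysis near the boundary
of the moment polytope. We give a short proof which uses neither. It
rests on an integration by parts, a recursion for moments, and the
standard expansion of the Szeg\"o kernel on the diagonal. The same
argument gives the sharp rate $O(k^{-1})$ and a complete asymptotic
expansion, in every $C^r$ norm.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $L \to M$ be an ample line bundle over a compact complex manifold of
dimension $m$. The space $\hcal$ of positively curved Hermitian metrics on
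$L$ carries the Riemannian metric of Mabuchi, Semmes and Donaldson, whose
geodesics solve a homogeneous complex Monge-Amp\`ere equation. Inner
products on $H^0(M,L^k)$ define finite dimensional symmetric spaces
$\bcal_k \subset \hcal$ of Bergman metrics, and every point of $\hcal$ is a
smooth limit of such metrics \cite{T,C,Z1}. This article concerns the
corresponding approximation of geodesic segments.

For general $M$, Phong and Sturm \cite{PS} proved that geodesics of
$\bcal_k$ converge to those of $\hcal$ in a weak $C^0$ sense, and
Berndtsson \cite{B} proved uniform convergence after a twist by the
canonical bundle. For toric metrics, Song and Zelditch proved convergence
in $C^2$, first on $\CP^1$ \cite{SZ1} and then on all smooth projective
toric varieties \cite{SZ}. Our purpose is to give a short proof of the
latter theorem.

\subsection{Background}

From now on $M$ and $L$ are toric. We write $\T$ for the real torus,
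$P \subset \R^m$ for the closed polytope of $L$, and $\hcal_{\T}$ for the
set of $\T$-invariant metrics in $\hcal$. The curvature form
$\omega_h \in c_1(L)$ of $h \in \hcal$ defines the volume form
$dV_h = \omega_h^m/m!$ and the inner products
$$
\|s\|^2_{\Hilb_k(h)} = \kappa_k \int_M |s|^2_{h^k}\, dV_h, \qquad
\kappa_k = \frac{\dim H^0(M,L^k)}{\int_M dV_h}.
$$

Fix $h_0, h_1 \in \hcal_{\T}$ and put $I = [0,1]$. Let
$h_t = e^{-\phi_t} h_0$, $t \in I$, be the Monge-Amp\`ere geodesic joining
them. By a theorem of Guan \cite{G}, recalled in \S\ref{POT}, it is a
smooth path in $\hcal_{\T}$. We write $\phi(t,z) = \phi_t(z)$ and
$dV_t = dV_{h_t}$.

The monomial sections $s_\alpha$, $\alpha \in kP \cap \Z^m$, form a basis
of $H^0(M,L^k)$ which is orthogonal for every invariant inner product. All
sums over $\alpha$ run over this set. The {\it norming constants} are
$$
\QQ_t(\alpha) = \int_M |s_\alpha|^2_{h_t^k}\, dV_t,
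$$
where the dependence on $k$ is suppressed. Along the geodesic of inner
products from $\Hilb_k(h_0)$ to $\Hilb_k(h_1)$, the $s_\alpha$ stay
orthogonal and the logarithms of their norms are affine in $t$. The Bergman
geodesic is therefore $e^{-\phi_k(t,\cdot)} h_0$, where
\begin{equation} \label{PHIK}
\phi_k(t,z) = \frac{1}{k} \log \sum_{\alpha}
\frac{|s_\alpha(z)|^2_{h_0^k}}
{\kappa_k\, \QQ_0(\alpha)^{1-t}\, \QQ_1(\alpha)^{t}}.
\end{equation}

\subsection{Statement of results}

\begin{theo} \label{MAIN}
Let $L \to M$ be a very ample toric line bundle over a smooth compact toric
variety, and let $h_0,h_1 \in \hcal_{\T}$. For every $r \geq 0$ there is a
constant $C_r$ such that, for all $k \geq 1$,
\begin{equation} \label{RATE}
\|\phi_k - \phi\|_{C^r(I \times M)} \leq C_r\, k^{-1}.
\end{equation}
More precisely, there are $\eta_1, \eta_2, \ldots \in C^\infty(I \times M)$
such that, for all $r, N \geq 0$,
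$$
\Big\| \phi_k - \phi - \sum_{j=1}^{N} k^{-j} \eta_j \Big\|_{C^r(I \times M)}
\leq C_{r,N}\, k^{-N-1}.
$$
\end{theo}

The case $r=2$ of (\ref{RATE}) contains \cite[Theorem 1.1]{SZ}, where the
bound is $Ck^{-1/3+\epsilon}$. If the factor $\kappa_k$ is omitted from
(\ref{PHIK}), as in the toric formulae of \cite{SZ}, then $\phi_k$ changes
by the constant $k^{-1}\log \kappa_k = O(k^{-1}\log k)$. So their bound
follows with either normalization. Convergence of higher derivatives and
the existence of an expansion on all of $M$ were left open in
\cite[\S 1.7]{SZ}. In \S\ref{LEAD} we compute $\eta_1$ and see that the
rate in (\ref{RATE}) is sharp.

\subsection{Outline of the proof}

We start, as Song and Zelditch do, by comparing (\ref{PHIK}) with the
Szeg\"o kernel of $h_t^k$. Put
$$
\pcal_\alpha(t,z) = \frac{|s_\alpha(z)|^2_{h_t^k}}{\QQ_t(\alpha)}, \qquad
\rcal_k(t,\alpha) =
\frac{\QQ_t(\alpha)}{\QQ_0(\alpha)^{1-t}\,\QQ_1(\alpha)^t}.
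$$
Since $h_t^k = e^{-k\phi_t}h_0^k$, formula (\ref{PHIK}) says that
\begin{equation} \label{REWRITE}
\phi_k - \phi = \frac1k \log W_k - \frac1k \log \frac{\kappa_k}{k^m},
\qquad
W_k := k^{-m} \sum_\alpha \rcal_k(t,\alpha)\, \pcal_\alpha(t,z).
\end{equation}
We have to expand $W_k$ in powers of $k^{-1}$.

\begin{defin}
A sequence of functions $g_k(t,\alpha)$ on $I \times (kP \cap \Z^m)$ is a
{\it symbol} if there are $g^{(0)}, g^{(1)}, \ldots \in C^\infty(I \times P)$
such that, for every $N$,
$$
g_k(t,\alpha) = \sum_{j<N} k^{-j} g^{(j)}(t,\ak) + O(k^{-N})
$$
uniformly in $(t,\alpha)$. We call $g^{(0)}$ the leading term.
\end{defin}

Smoothness on $P$ always means smoothness up to the boundary. Note that
nothing is required of the derivatives of the remainders.

\begin{lem}[Ratios] \label{RATIO}
$\rcal_k$ is a symbol, and its leading term is strictly positive on
$I \times P$.
\end{lem}

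\begin{lem}[Sums] \label{SUMS}
If $g_k$ is a symbol, there are $w_j \in C^\infty(I \times M)$ such that,
for every $N$,
$$
k^{-m} \sum_\alpha g_k(t,\alpha)\, \pcal_\alpha(t,z)
= \sum_{j<N} k^{-j} w_j(t,z) + O(k^{-N})
$$
uniformly on $I \times M$. Moreover $w_0(t,z) = g^{(0)}(t,\mu_t(z))$, where
$\mu_t : M \to P$ is the moment map of $h_t$.
\end{lem}

The main difficulty in \cite{SZ} is that the asymptotics of
$\QQ_t(\alpha)$ change form as $\alpha/k$ approaches $\partial P$. We avoid
it by never estimating a norming constant. The derivative
$\partial_t \log \QQ_t(\alpha)$ is an average against the probability
measure $\pcal_\alpha\, dV_t$. Such averages can be expanded by integrating
by parts on the closed manifold $M$, and the remainders are uniform in
$\alpha$ because the measure has mass one. This gives Lemma \ref{RATIO}
(\S\ref{SRATIO}). The identity behind the integration by parts also yields
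a recursion for the moments in $\alpha$ of $\pcal_\alpha$, and this gives
Lemma \ref{SUMS} (\S\ref{SSUMS}).

The two lemmas expand $W_k$ in $C^0$ only, but to all orders. By
interpolation, any polynomial bound on the derivatives of $W_k$ then gives
the expansion in $C^r$ (\S\ref{SCONV}). So no derivative of $\phi_k$ has to
be computed.

\subsection{Relation to earlier work}

No result proved in \cite{SZ} is used here. Apart from elementary toric
geometry and two classical facts about smooth functions, we quote Guan's
theorem and the diagonal expansion of the Szeg\"o kernel. Both are also
inputs to \cite{SZ}. We dispense with the off-diagonal parametrix, almost
analytic extensions, localization of sums, complex stationary phase and the
Bargmann-Fock boundary zones. The extension to harmonic maps by Rubinstein
and Zelditch \cite{RZ} relies on the lemmas of \cite{SZ}, and we know of no
earlier proof which avoids this kind of analysis.

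The individual steps have precedents. The integration by parts of
\S\ref{IBP} is a global form of an argument of Burns, Guillemin and Uribe
\cite[\S 4]{BGU}, who carried it out in vertex charts of $P$ for the
canonical metric. Their expansion was extended to general toric metrics in
\cite{SD,PoS}. Our main observation is that it can be combined with the
familiar first variation of $\Hilb_k$ (see e.g.\ \cite[Lemma 3.1]{CS}) to
expand $\rcal_k$. A related estimate with $O(1)$ error, for smooth
geodesics on any polarized manifold, is in Finski \cite{F}. For one metric
and one function on $P$, Lemma \ref{SUMS} is Zelditch's expansion of toric
Bernstein polynomials \cite{Z2}, which he derived from the off-diagonal
parametrix. Our proof adapts the classical moment recursion for Bernstein
polynomials (see \cite{L}, and compare \cite{Ta}). The first two moments
were obtained from the diagonal expansion in \cite[\S 4]{SZ}. The final
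interpolation is a standard device of asymptotic analysis.

\section{Background on toric varieties}

\subsection{K\"ahler and symplectic potentials} \label{POT}

We refer to \cite{A} for the basic facts. On the open orbit $(\C^*)^m$ write
$z = e^{\rho/2 + i\theta}$, and let $e_L$ be the invariant frame of $L$, so
that $s_\alpha = z^\alpha e_L^k$. Then $|e_L|^2_{h_t} = e^{-\psi_t(\rho)}$,
where $\psi_t = \psi_0 + \phi_t$ is strictly convex, and
$\omega_{h_t} = \frac{i}{2\pi}\partial\bar\partial \psi_t$. The vector
fields $X_j = \partial/\partial\rho_j$ generate the action of $\R_+^m$, so
they extend smoothly to $M$. The gradient $\nabla_\rho\psi_t$ extends to the
moment map $\mu_t : M \to P$, which is onto and whose fibers are the
$\T$-orbits.

Differentiating
$|s_\alpha|^2_{h_t^k} = e^{\langle\alpha,\rho\rangle - k\psi_t(\rho)}$
gives the identity on which both lemmas rest:
\begin{equation} \label{KEY}
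X_j \pcal_\alpha = k \left( \frac{\alpha_j}{k} - \mu_{t,j} \right)
\pcal_\alpha .
\end{equation}
By continuity it holds on all of $M$, including the divisor $\dcal$
complementary to the open orbit.

The symplectic potential $u_t$ is the Legendre transform of $\psi_t$.
Guan's theorem \cite{G} states that the geodesic between
$h_0, h_1 \in \hcal_{\T}$ stays in $\hcal_{\T}$, has
$\phi \in C^\infty(I \times M)$, and is given by
$$
u_t = u_0 + t v, \qquad v := u_1 - u_0 .
$$
The maximum in $\psi_t(\rho) = \max_x (\langle x,\rho\rangle - u_t(x))$ is
attained at $x = \mu_t$. Differentiating in $t$, we get on the open orbit
\begin{equation} \label{PHIDOT}
\partial_t \phi_t = - v \circ \mu_t .
\end{equation}

\subsection{Invariant functions near $\dcal$}

The following fact is standard. We include the proof because we need the
parameter $t$.

\begin{lem} \label{INV}
Every $\T$-invariant $f \in C^\infty(I \times M)$ has the form
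$f(t,z) = \hat f(t,\mu_t(z))$ with $\hat f \in C^\infty(I \times P)$.
\end{lem}

\begin{proof}
The map $(t,z) \mapsto (t,\mu_t(z))$ induces a homeomorphism
$I \times M/\T \to I \times P$. So $\hat f$ exists, and its smoothness can
be checked in the affine charts $\C^m$ attached to the vertices of $P$,
which cover $M$. After an integral affine change of coordinates the vertex
is $0$, the action on $\C^m$ is the standard one, and $e_L$ is a frame over
$\C^m$. By the Whitney-Schwarz theorem \cite{W,S}, a smooth invariant
function on $I \times \C^m$ is a smooth function of $t$ and of
$y_j = |z_j|^2$. This applies to $f$ and to $\psi_t$. Now
$\mu_{t,j} = y_j\, \partial\psi_t/\partial y_j$, and
$$
\det \left( \frac{\partial \mu_{t,j}}{\partial y_l} \right)
= \det \left( \frac{\partial^2 \psi_t}{\partial z_j \partial \bar z_l}
\right) > 0 .
$$
Indeed, on the open orbit the two matrices are conjugate by
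$\mathrm{diag}(z_1,\dots,z_m)$, and the equality extends by continuity. By
the inverse function theorem $y$, and hence $f$, is locally a smooth
function of $(t,\mu_t)$.
\end{proof}

In particular $v \in C^\infty(P)$, and (\ref{PHIDOT}) holds on all of $M$.
The lemma also provides $H_{ij}, c_j, b \in C^\infty(I \times P)$ such that
\begin{equation} \label{COEFF}
X_j \mu_{t,i} = H_{ij}(t,\mu_t), \quad
\lcal_{X_j} dV_t = c_j(t,\mu_t)\, dV_t, \quad
\partial_t\, dV_t = b(t,\mu_t)\, dV_t,
\end{equation}
where $\lcal$ is the Lie derivative.

\subsection{The Szeg\"o kernel on the diagonal}

Let $\acal$ be the space of sequences $f_k \in C^\infty(I \times M)$ for
which there are $f^{(j)} \in C^\infty(I \times M)$ with
$$
\sup_{t \in I} \Big\| f_k(t,\cdot) - \sum_{j<N} k^{-j} f^{(j)}(t,\cdot)
\Big\|_{C^r(M)} = O(k^{-N}) \quad \mbox{for all } r, N.
$$
This space is preserved by the $X_j$, and by multiplication by $k^{-1}$ or
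by a smooth function on $I \times M$.

The sum $\sum_\alpha \pcal_\alpha(t,\cdot)$ is the Szeg\"o kernel of $h_t^k$
on the diagonal. The theorem of Catlin and Zelditch \cite{C,Z1} expands it
in every $C^r(M)$ as $k^m(1 + A_1 k^{-1} + \cdots)$. The $A_j$ are
polynomials in the curvature and its covariant derivatives, so they depend
smoothly on $t$. The remainders are uniform over sets of metrics which are
bounded in $C^\infty$ and whose K\"ahler forms are bounded below. For the
theorem in this form see \cite[Theorems 1.1 and 1.3]{DLM}. Thus
\begin{equation} \label{TYZ}
k^{-m} \sum_\alpha \pcal_\alpha \in \acal, \quad
\mbox{with leading coefficient } 1 .
\end{equation}
Integrating over $M$ shows that $k^{-m}\kappa_k$ has an expansion in powers
of $k^{-1}$ with leading coefficient $1$.

\section{Ratios of norming constants: Proof of Lemma \ref{RATIO}}
\label{SRATIO}

\subsection{Integration by parts} \label{IBP}

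For $F(t,a,x) \in C^\infty(I \times P \times P)$ define
$$
E_k F(t,\alpha) = \int_M F(t,\ak,\mu_t)\, \pcal_\alpha \, dV_t .
$$
Since $\pcal_\alpha\, dV_t$ is a probability measure,
$|E_k F| \leq \sup |F|$.

\begin{prop} \label{AVERAGE}
There is a linear operator $D$ on $C^\infty(I \times P \times P)$,
independent of $k$ and $\alpha$, such that
\begin{equation} \label{STEP}
E_k F(t,\alpha) = F(t,\ak,\ak) + \frac1k\, E_k (DF)(t,\alpha).
\end{equation}
Consequently $E_kF$ is a symbol with leading term $F(t,a,a)$.
\end{prop}

\begin{proof}
Since $P$ is convex, $F(t,a,x) = F(t,a,a) + \sum_j (x_j - a_j) F_j(t,a,x)$
with the smooth functions
$$
F_j(t,a,x) = \int_0^1 (\partial_{x_j} F)(t,a,a + s(x-a))\, ds .
$$
Put $a = \alpha/k$. By (\ref{KEY}) and Stokes' theorem on the closed
manifold $M$,
\begin{align*}
E_kF(t,\alpha) - F(t,a,a)
&= -\frac1k \sum_j \int_M F_j(t,a,\mu_t)\, (X_j \pcal_\alpha)\, dV_t \\
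&= \frac1k \sum_j \int_M \pcal_\alpha\,
\lcal_{X_j} \big( F_j(t,a,\mu_t)\, dV_t \big).
\end{align*}
In view of (\ref{COEFF}), this is (\ref{STEP}) with
\begin{equation} \label{DDEF}
DF = \sum_{i,j} H_{ij}(t,x)\, \partial_{x_i} F_j + \sum_j c_j(t,x)\, F_j .
\end{equation}
Applying (\ref{STEP}) $N$ times gives
$$
\Big| E_kF(t,\alpha) - \sum_{n<N} k^{-n} (D^nF)(t,\ak,\ak) \Big|
\leq k^{-N} \sup |D^N F| ,
$$
which is the last assertion.
\end{proof}

\begin{rem}
For the Fubini-Study metric on $\CP^1$ one has $H = x(1-x)$ and $c = 1-2x$.
With $F = x$, (\ref{STEP}) gives $E_k x = \frac{\alpha+1}{k+2}$. This is the
mean of the beta density proportional to $x^\alpha(1-x)^{k-\alpha}$, for
every $\alpha$ including the endpoints $0$ and $k$.
\end{rem}

\subsection{Completion of the proof of Lemma \ref{RATIO}}

Regard $v(x)$ and $b(t,x)$ as functions of $(t,a,x)$. We differentiate
$\QQ_t(\alpha)$ under the integral sign, using (\ref{PHIDOT}) and
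(\ref{COEFF}), and then apply (\ref{STEP}) to $v$:
\begin{equation} \label{DLOGQ}
\partial_t \log \QQ_t(\alpha) = k\, E_k v + E_k b
= k\, v(\ak) + \sigma_k(t,\alpha), \qquad \sigma_k := E_k(Dv + b).
\end{equation}
By Proposition \ref{AVERAGE}, $\sigma_k$ is a symbol. The large term
$k\,v(\alpha/k)$ does not depend on $t$, so it cancels in
\begin{equation} \label{LOGR}
\begin{split}
\log \rcal_k(t,\alpha)
&= \log\frac{\QQ_t(\alpha)}{\QQ_0(\alpha)}
 - t \log\frac{\QQ_1(\alpha)}{\QQ_0(\alpha)} \\
&= \int_0^t \sigma_k(s,\alpha)\, ds - t \int_0^1 \sigma_k(s,\alpha)\, ds .
\end{split}
\end{equation}
Integrating the expansion of $\sigma_k$ term by term shows that
$\log\rcal_k$ is a symbol. By Taylor's formula for the exponential,
$\rcal_k$ is then a symbol whose leading term is the exponential of that of
$\log\rcal_k$. \qed

\section{Sums over lattice points: Proof of Lemma \ref{SUMS}} \label{SSUMS}

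For a multi-index $\gamma$, consider the moment
$$
S_\gamma(t,z) = k^{-m} \sum_\alpha \big(\ak - \mu_t(z)\big)^\gamma\,
\pcal_\alpha(t,z).
$$
We claim that
\begin{equation} \label{MOMENTS}
k^{\lceil |\gamma|/2 \rceil}\, S_\gamma \in \acal .
\end{equation}
For $\gamma = 0$ this is (\ref{TYZ}). Let $e_1,\dots,e_m$ be the standard
basis of $\Z^m$. Applying $X_j$ to $S_\gamma$ and using (\ref{KEY}), we find
\begin{equation} \label{REC}
k\, S_{\gamma + e_j} = X_j S_\gamma
+ \sum_{i:\, \gamma_i > 0} \gamma_i\, (X_j \mu_{t,i})\, S_{\gamma - e_i} .
\end{equation}
Suppose that (\ref{MOMENTS}) holds up to order $n$, and let $|\gamma| = n$.
Then the right side of (\ref{REC}), multiplied by
$k^{\lceil (n-1)/2 \rceil}$, lies in $\acal$. Since
$1 + \lceil (n-1)/2 \rceil = \lceil (n+1)/2 \rceil$, the claim follows by
induction.

Now let $g \in C^\infty(I \times P)$ and $N \geq 1$. Taylor's formula on the
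convex set $P$ gives, uniformly in $t \in I$ and $a, x \in P$,
$$
\Big| g(t,a) - \sum_{|\gamma| < 2N}
\frac{\partial_x^\gamma g(t,x)}{\gamma!}\, (a-x)^\gamma \Big|
\leq C \sum_{j=1}^m (a_j - x_j)^{2N} .
$$
Set $a = \alpha/k$ and $x = \mu_t(z)$, multiply by
$k^{-m}\pcal_\alpha \geq 0$, and sum over $\alpha$. By (\ref{MOMENTS}),
$$
\Big| k^{-m} \sum_\alpha g(t,\ak)\, \pcal_\alpha
- \sum_{|\gamma| < 2N}
\frac{\partial_x^\gamma g(t,\mu_t)}{\gamma!}\, S_\gamma \Big|
\leq C \sum_{j=1}^m S_{2Ne_j} = O(k^{-N}).
$$
Each $S_\gamma$ has an expansion with coefficients in
$C^\infty(I \times M)$. Also $S_0 = 1 + O(k^{-1})$, and
$S_\gamma = O(k^{-1})$ for $\gamma \neq 0$. This proves the lemma for
$g_k(t,\alpha) = g(t,\alpha/k)$. The coefficients obtained do not depend on
$N$, by uniqueness of asymptotic expansions.

For a general symbol, apply this to $g^{(0)}, \dots, g^{(N-1)}$. The
remainder of the symbol contributes at most $Ck^{-N} S_0 = O(k^{-N})$. \qed

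\section{$C^\infty$-convergence} \label{SCONV}

By Lemmas \ref{RATIO} and \ref{SUMS}, there are
$w_j \in C^\infty(I \times M)$, with $w_0 > 0$, such that for every $n$
\begin{equation} \label{CZERO}
\ecal_{n,k} := W_k - \sum_{j<n} k^{-j} w_j = O(k^{-n})
\quad \mbox{in } C^0(I \times M).
\end{equation}
In particular $W_k$ is uniformly bounded.

\subsection{A polynomial bound on derivatives}

\begin{lem} \label{CRUDE}
For every $r$, $\;\|W_k\|_{C^r(I \times M)} = O(k^{m+r})$.
\end{lem}

\begin{proof}
The function $W_k$ is a sum of $O(k^m)$ terms $k^{-m}\rcal_k\pcal_\alpha$.
They are nonnegative, so they are uniformly bounded. We show that each is
$O(k^r)$ in $C^r$, uniformly in $\alpha$.

Cover $M$ by finitely many unit coordinate polydiscs $U$ such that the
coordinates, and a holomorphic frame $e_U$ of $L$, are defined on the
concentric polydisc of radius $3$. There
$k^{-m}\rcal_k\pcal_\alpha = |f|^2 e^{-k\Phi}$, where
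$$
f = \frac{s_\alpha / e_U^k}{\sqrt{k^m \QQ_0(\alpha)}}, \qquad
\Phi(t,z) = -\log |e_U(z)|^2_{h_t}
+ \frac{t}{k} \log \frac{\QQ_1(\alpha)}{\QQ_0(\alpha)} .
$$
The function $f$ is holomorphic and independent of $t$. By (\ref{DLOGQ}),
$k^{-1}\log(\QQ_1/\QQ_0)$ is bounded. So each derivative of $\Phi$ is
bounded, uniformly in $(k,\alpha)$, over the polydisc of radius $2$.

If $z \in U$ and $\zeta$ lies in the polydisc of radius $1/k$ about $z$,
then
$$
|f(\zeta)|^2 \leq C e^{k\Phi(t,\zeta)} \leq C' e^{k\Phi(t,z)} .
$$
Cauchy's inequalities give
$|\partial^\gamma f(z)| \leq C_\gamma k^{|\gamma|} e^{k\Phi(t,z)/2}$. A
derivative of order $n$ of $e^{-k\Phi}$ in $(t,z,\bar z)$ is
$O(k^n)\,e^{-k\Phi}$. The Leibniz rule now bounds the derivatives of
$f \bar f e^{-k\Phi}$ of order at most $r$ by $Ck^r$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{MAIN}}

We use the classical interpolation inequality on the compact manifold with
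boundary $I \times M$ (see e.g.\ \cite[\S II.2.2]{H}):
$$
\|f\|_{C^r} \leq C_r\, \|f\|_{C^0}^{1/2}\, \|f\|_{C^{2r}}^{1/2}.
$$
Given $r$ and $N$, put $n = 2N + m + 2r$. By (\ref{CZERO}) and Lemma
\ref{CRUDE},
$$
\|\ecal_{n,k}\|_{C^r} \leq C\, k^{-n/2}\, k^{(m+2r)/2} = C\, k^{-N}.
$$
The difference $\ecal_{N,k} - \ecal_{n,k} = \sum_{N \leq j < n} k^{-j} w_j$
is also $O(k^{-N})$ in $C^r$. Hence the expansion
$W_k \sim \sum_j k^{-j} w_j$ holds in every $C^r(I \times M)$.

Since $w_0 > 0$, it follows that $\log W_k$ has an expansion in every
$C^r(I \times M)$, with smooth coefficients and leading term $\log w_0$. The
constants $\log(k^{-m}\kappa_k)$ have an expansion with leading term $0$.
Substituting both in (\ref{REWRITE}) proves the theorem for large $k$, with
$\eta_1 = \log w_0$. The finitely many remaining $k$ only affect the
constants, since each $\phi_k$ is smooth. \qed

\subsection{The leading coefficient} \label{LEAD}

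We end by checking that (\ref{RATE}) is sharp. Fix $t$ and use the
coordinates $(x,\theta)$, $x = \mu_t$, on the open orbit. Then
$H = \nabla^2_\rho \psi_t = (\nabla^2 u_t)^{-1}$,
$X_j = \sum_i H_{ij}\partial_{x_i}$, and
$(2\pi)^m dV_t = \det(\nabla^2_\rho\psi_t)\, d\rho\, d\theta = dx\, d\theta$.
Hence $c_j = \sum_i \partial_{x_i} H_{ij}$, and by (\ref{PHIDOT}),
$$
b = - \sum_{i,j} (H^{-1})_{ij}\, X_i X_j v
= - \tr (H \nabla^2 v) - \sum_j c_j\, \partial_{x_j} v .
$$
On the diagonal $a = x$, (\ref{DDEF}) gives
$Dv = \frac12 \tr(H\nabla^2 v) + \sum_j c_j\, \partial_{x_j} v$. So the
leading term of $\sigma_k$ is
$-\frac12 \tr(H \nabla^2 v) = -\frac12 \partial_t \log\det\nabla^2 u_t$. By
(\ref{LOGR}), on the open orbit,
$$
\eta_1(t,z) = \frac12 \log
\frac{(\det\nabla^2 u_0)^{1-t}\, (\det\nabla^2 u_1)^{t}}{\det\nabla^2 u_t}
\, (\mu_t(z)).
$$
Up to sign, this is the logarithm of the metric volume ratio of \cite{SZ}.
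Since $\log\det$ is strictly concave on positive definite matrices,
$\eta_1$ vanishes identically only when $u_1 - u_0$ is affine. In all other
cases the rate $k^{-1}$ cannot be improved, even in $C^0$.

\begin{thebibliography}{DLM}

\bibitem[A]{A} M. Abreu, K\"ahler geometry of toric manifolds in symplectic
coordinates, Fields Inst. Commun. 35 (2003), 1--24.

\bibitem[B]{B} B. Berndtsson, Positivity of direct image bundles and
convexity on the space of K\"ahler metrics, J. Differential Geom. 81 (2009),
457--482.

\bibitem[BGU]{BGU} D. Burns, V. Guillemin and A. Uribe, The spectral density
function of a toric variety, Pure Appl. Math. Q. 6 (2010), 361--382;
arXiv:0706.3039.

\bibitem[C]{C} D. Catlin, The Bergman kernel and a theorem of Tian, in {\it
Analysis and geometry in several complex variables (Katata, 1997)},
Birkh\"auser, 1999, 1--23.

\bibitem[CS]{CS} X. X. Chen and S. Sun, Space of K\"ahler metrics (V) --
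K\"ahler quantization, arXiv:0902.4149.

\bibitem[DLM]{DLM} X. Dai, K. Liu and X. Ma, On the asymptotic expansion of
Bergman kernel, J. Differential Geom. 72 (2006), 1--41; arXiv:math/0404494.

\bibitem[F]{F} S. Finski, Toeplitz operators, submultiplicative filtrations
and weighted Bergman kernels, arXiv:2411.05566.

\bibitem[G]{G} D. Guan, On modified Mabuchi functional and Mabuchi moduli
space of K\"ahler metrics on toric bundles, Math. Res. Lett. 6 (1999),
547--555.

\bibitem[H]{H} R. S. Hamilton, The inverse function theorem of Nash and
Moser, Bull. Amer. Math. Soc. 7 (1982), 65--222.

\bibitem[L]{L} G. G. Lorentz, {\it Bernstein polynomials}, University of
Toronto Press, 1953.

\bibitem[PS]{PS} D. H. Phong and J. Sturm, The Monge-Amp\`ere operator and
geodesics in the space of K\"ahler potentials, Invent. Math. 166 (2006),
125--149.

\bibitem[PoS]{PoS} F. T. Pokorny and M. Singer, Toric partial density
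functions and stability of toric varieties, Math. Ann. 358 (2014), 879--923;
arXiv:1111.5259.

\bibitem[RZ]{RZ} Y. A. Rubinstein and S. Zelditch, Bergman approximations of
harmonic maps into the space of K\"ahler metrics on toric varieties,
J. Symplectic Geom. 8 (2010), 239--265; arXiv:0803.1249.

\bibitem[S]{S} G. W. Schwarz, Smooth functions invariant under the action of
a compact Lie group, Topology 14 (1975), 63--68.

\bibitem[SD]{SD} R. Sena-Dias, Spectral measures on toric varieties and the
asymptotic expansion of Tian-Yau-Zelditch, arXiv:0803.0298.

\bibitem[SZ1]{SZ1} J. Song and S. Zelditch, Convergence of Bergman geodesics
on $\CP^1$, Ann. Inst. Fourier 57 (2007), 2209--2237.

\bibitem[SZ]{SZ} J. Song and S. Zelditch, Bergman metrics and geodesics in
the space of K\"ahler metrics on toric varieties, Anal. PDE 3 (2010),
295--358. Numbering refers to arXiv:0707.3082.

\bibitem[Ta]{Ta} T. Tate, Bernstein measures on convex polytopes,
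arXiv:0805.3379.

\bibitem[T]{T} G. Tian, On a set of polarized K\"ahler metrics on algebraic
manifolds, J. Differential Geom. 32 (1990), 99--130.

\bibitem[W]{W} H. Whitney, Differentiable even functions, Duke Math. J. 10
(1943), 159--160.

\bibitem[Z1]{Z1} S. Zelditch, Szeg\"o kernels and a theorem of Tian,
Internat. Math. Res. Notices (1998), no. 6, 317--331.

\bibitem[Z2]{Z2} S. Zelditch, Bernstein polynomials, Bergman kernels and
toric K\"ahler varieties, J. Symplectic Geom. 7 (2009), no. 2, 51--76;
arXiv:0705.2879.

\end{thebibliography}

\end{document}
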